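\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Sd}{\mathrm{S}}
\newcommand{\Fe}{\mathrm{F}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dotp}[2]{\langle #1,\,#2\rangle}
\newcommand{\eqdef}{:=}

\title{A Short Proof that Sinkhorn Divergences are Positive, Convex\\ and Metrize the Convergence in Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

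\begin{document}
\maketitle

\begin{abstract}
Sinkhorn divergences are widely used to compare probability distributions. Their use rests on a theorem of Feydy, S\'ejourn\'e, Vialard, Amari, Trouv\'e and Peyr\'e: if the Gibbs kernel is positive and universal, the divergence is positive definite, smooth, convex in each variable, and metrizes the convergence in law.

We give a short proof of the whole theorem, starting from the definition and assuming no result from optimal transport. The input measures are written as functions of the two factors of their optimal plan. In these coordinates the divergence is explicit, and the bound $\log t\le t-1$ gives a tangent inequality from which the four properties follow.
\end{abstract}

\section{Introduction}

To fit a model distribution $\al$ to a target $\be$ by gradient descent, one wants a loss that can be differentiated, that is minimal only at $\al=\be$, and that is small exactly when $\al$ is close to $\be$ in law. Entropic optimal transport provides such a loss once its bias has been removed.

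\paragraph{Sinkhorn divergences.}
Let $\Xx$ be a compact metric space. We write $\Mm^+(\Xx)$ for the finite positive measures and $\Mm_1^+(\Xx)$ for the probability measures on $\Xx$, and set $\dotp{\al}{f}=\int f\dd\al$. Sets of measures carry the weak$^*$ topology, whose convergence is denoted by $\rightharpoonup$. For a continuous symmetric cost $\Co$ on $\Xx^2$ and $\eps>0$, let
\begin{align}
\OT_\eps(\al,\be)&\eqdef\inf_{\pi}\ \dotp{\pi}{\Co}+\eps\,\KL(\pi|\al\otimes\be),\label{eq:ot}\\
\Sd_\eps(\al,\be)&\eqdef\OT_\eps(\al,\be)-\tfrac12\OT_\eps(\al,\al)-\tfrac12\OT_\eps(\be,\be).\label{eq:s}
\end{align}
The infimum is over the couplings $\pi$ of $\al,\be\in\Mm_1^+(\Xx)$. The relative entropy $\KL(\pi|\rho)$ equals $\dotp{\pi}{\log\frac{\mathrm d\pi}{\mathrm d\rho}}$ if $\pi\ll\rho$, and $+\infty$ otherwise. Following \citet{genevay}, $\Sd_\eps$ is called the \emph{Sinkhorn divergence}.

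\paragraph{The Gibbs kernel.}
Put $k\eqdef\exp(-\Co/\eps)$ and, for a finite signed measure $\xi$,
\[
K\xi(x)\eqdef\int k(x,y)\dd\xi(y),\qquad \|\xi\|_k^2\eqdef\dotp{\xi}{K\xi}.
\]
The kernel is \emph{positive} if $\|\xi\|_k^2\ge0$ for all $\xi$, and \emph{universal} if the functions $k(x,\cdot)$ span a dense subspace of $\Cc(\Xx)$. We use these assumptions only through their consequence (Appendix~\ref{app:standard})
\begin{equation}\label{eq:pd}
\|\xi\|_k^2>0\quad\text{for all }\xi\neq0.
\end{equation}

\subsection{Previous works}

\paragraph{The original proof.}
Theorem~\ref{thm:main} below is due to \citet{feydy}, whose proof has three stages. The first studies the dual of \eqref{eq:ot}. It uses Fenchel--Rockafellar duality, obtains optimal potentials from a contraction in Hilbert's projective metric, and proves their uniqueness, Lipschitz regularity and stability. The second shows that $\al\mapsto-\frac12\OT_\eps(\al,\al)$ is strictly convex. To this end it is rewritten as the value of another minimization problem, which is analyzed through the lower semicontinuity and joint convexity of $\KL$. The third bounds $\Sd_\eps$ from below by a symmetrized Bregman divergence.

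\paragraph{Later arguments.}
The shortest proof of positivity known to us is that of \citet[Section~4.4]{sejourne}. They insert the two self-transport potentials into the dual problem and obtain a lower bound by a kernel norm, which is \eqref{eq:lower} below. This shortens the third stage. It still needs optimal potentials, and it does not give convexity or smoothness. \citet{peyre} gives a textbook account of positivity, also assuming optimal potentials. Building on \citet{feydy}, \citet{mensch} compute the convex conjugate of the self-transport term. \citet[Theorem~4.8]{lavenant} show that the change of variables written $\al\mapsto\si_\al$ below, which already appears in the original proof, is a homeomorphism onto its image.

\paragraph{The Schr\"odinger system.}
Our coordinates are classical. \citet{beurling} studied the map that sends $\mu\otimes\nu$ to the marginals of $k\cdot\mu\otimes\nu$, and proved that it is bijective. That plans of this form are optimal follows from an entropy identity \citep{csiszar}. \citet{ghosal} construct them as weak limits of finitely supported ones, in a much more general setting. Propositions~\ref{prop:value} and~\ref{prop:homeo} combine these three ideas, and we reprove what we need.

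\subsection{Contributions}

We give a simpler proof of the following result.

\begin{thm}[\citealp{feydy}]\label{thm:main}
Let $\Xx$ be a compact metric space, $\Co$ a continuous symmetric cost and $\eps>0$. Assume that $k=\exp(-\Co/\eps)$ is positive and universal. Then $\Sd_\eps$ is symmetric on $\Mm_1^+(\Xx)^2$ and has the following properties.
\begin{enumerate}
\item[(i)] $\Sd_\eps(\al,\be)\ge0$, with equality if and only if $\al=\be$.
\item[(ii)] $\Sd_\eps$ is strictly convex in each variable.
\item[(iii)] $\Sd_\eps$ is weak$^*$ continuous and differentiable. More precisely, there is a continuous map $(\al,\be)\mapsto G_{\al,\be}$ from $\Mm_1^+(\Xx)^2$ to $(\Cc(\Xx),\|\cdot\|_\infty)$ such that
\[
\Sd_\eps(\al',\be')=\Sd_\eps(\al,\be)+\dotp{\al'-\al}{G_{\al,\be}}+\dotp{\be'-\be}{G_{\be,\al}}
+o\big(\|\al'-\al\|_{\rm TV}+\|\be'-\be\|_{\rm TV}\big).
\]
\item[(iv)] $\al_n\rightharpoonup\al$ if and only if $\Sd_\eps(\al_n,\al)\to0$.
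\end{enumerate}
The same holds for measures supported in any given bounded subset of $\R^D$, with $\Co(x,y)=\|x-y\|$ or $\Co(x,y)=\|x-y\|^2$.
\end{thm}

This contains the original statement, where $\Co$ is Lipschitz and ``smooth'' refers to the expansion in (iii) along line segments.

We start from the factors of the plan and compute the marginals from them. The existence, uniqueness and stability of potentials then reduce to one fact: a continuous bijection between compact metric spaces is a homeomorphism. We need no duality theorem, contraction estimate or Lipschitz bound. The second stage of the original proof is replaced by the single line \eqref{eq:line}. The third stage disappears, because positivity is a special case of the inequality \eqref{eq:tangent} that gives convexity and smoothness. To our knowledge, the direct argument \eqref{eq:line} and this reduction of the theorem to \eqref{eq:tangent} are new.

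\section{Proof of Theorem~\ref{thm:main}}

Replacing $(\Co,\eps)$ by $(\Co/\eps,1)$ leaves $k$ unchanged and divides \eqref{eq:ot} and \eqref{eq:s} by $\eps$. We therefore take $\eps=1$ and drop the subscript. Appendix~\ref{app:standard} lists the textbook facts that we use. Appendix~\ref{app:proofs} proves the two propositions of Section~\ref{sec:ot} and treats the Euclidean costs.

\subsection{Coordinates for the OT loss}\label{sec:ot}

We consider probability measures of the form $k\cdot\mu\otimes\nu$. Since $(s\mu,\nu/s)$ gives the same measure for every $s>0$, we ask that the two factors have equal mass.

\begin{defn}[Factors and marginals]
Let
\[
\Sigma\eqdef\big\{(\mu,\nu)\in\Mm^+(\Xx)^2:\ \mu(\Xx)=\nu(\Xx),\ \dotp{\mu}{K\nu}=1\big\},
\]
and let $\Phi:\Sigma\to\Mm_1^+(\Xx)^2$ send $(\mu,\nu)$ to the two marginals of $k\cdot\mu\otimes\nu$:
\[
\Phi(\mu,\nu)\eqdef\big((K\nu)\,\mu,\ (K\mu)\,\nu\big).
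\]
\end{defn}

For $(\mu,\nu)\in\Sigma$, the functions $K\mu$ and $K\nu$ are continuous and strictly positive. The next proposition expresses $\OT$ through them. It comes from a change of reference measure in $\KL$ (Appendix~\ref{app:value}).

\begin{prop}\label{prop:value}
Let $(\mu,\nu)\in\Sigma$ and $(\al,\be)=\Phi(\mu,\nu)$. For every $\al'\in\Mm_1^+(\Xx)$,
\begin{equation}\label{eq:cross}
\OT(\al',\be)\ \ge\ -\dotp{\al'}{\log K\nu}-\dotp{\be}{\log K\mu}.
\end{equation}
For $\al'=\al$, equality holds and $k\cdot\mu\otimes\nu$ is the only optimal coupling.
\end{prop}

Uniqueness of the optimal coupling makes $\Phi$ injective. Its image is compact and contains all finitely supported pairs. This leads to the following statement (Appendix~\ref{app:homeo}).

\begin{prop}\label{prop:homeo}
$\Phi$ is a homeomorphism from $\Sigma$ onto $\Mm_1^+(\Xx)^2$.
\end{prop}

\subsection{The self-transport term}

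Write $\Fe(\al)\eqdef-\frac12\OT(\al,\al)$, so that $\Sd(\al,\be)=\OT(\al,\be)+\Fe(\al)+\Fe(\be)$. The bijection $\Phi$ commutes with the exchange of the two components. Hence $\Phi^{-1}(\al,\al)$ has the form $(\si_\al,\si_\al)$, and the definitions and Proposition~\ref{prop:value} give
\begin{equation}\label{eq:sigma}
\al=(K\si_\al)\,\si_\al,\qquad \|\si_\al\|_k^2=1,\qquad \Fe(\al)=\dotp{\al}{\log K\si_\al}.
\end{equation}
The key step is that $\Fe$ satisfies a bound of the same type as \eqref{eq:cross}.

\begin{prop}\label{prop:self}
For all $\al,\al'\in\Mm_1^+(\Xx)$,
\begin{equation}\label{eq:self}
\Fe(\al')\ \ge\ \dotp{\al'}{\log K\si_\al}+\tfrac12\|\si_{\al'}-\si_\al\|_k^2,
\end{equation}
with equality for $\al'=\al$.
\end{prop}

\begin{proof}
Let $\si=\si_\al$ and $\si'=\si_{\al'}$. By $\log t\le t-1$ and \eqref{eq:sigma},
\begin{equation}\label{eq:line}
\Big\langle\al',\,\log\frac{K\si}{K\si'}\Big\rangle
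\ \le\ \Big\langle\al',\,\frac{K\si}{K\si'}\Big\rangle-1
\ =\ \dotp{\si'}{K\si}-1
\ =\ -\tfrac12\|\si'-\si\|_k^2 .
\end{equation}
The left-hand side is $\dotp{\al'}{\log K\si}-\Fe(\al')$. Both sides vanish if $\al'=\al$.
\end{proof}

\subsection{Proof of the Theorem}

Symmetry and $\Sd(\be,\be)=0$ are clear from \eqref{eq:ot} and \eqref{eq:s}. Given $\al$ and $\be$, let $(\mu,\nu)=\Phi^{-1}(\al,\be)$ and
\[
G_{\al,\be}\eqdef\log K\si_\al-\log K\nu .
\]
Add \eqref{eq:cross} and \eqref{eq:self}, and subtract the equalities that they become at $\al'=\al$. For all $\al,\al',\be$, we get the \emph{tangent inequality}
\begin{equation}\label{eq:tangent}
\boxed{\ \Sd(\al',\be)\ \ge\ \Sd(\al,\be)+\dotp{\al'-\al}{G_{\al,\be}}+\tfrac12\|\si_{\al'}-\si_\al\|_k^2 .\ }
\end{equation}
If $\al'\neq\al$, then $\si_{\al'}\ne\si_\al$ by \eqref{eq:sigma}, so the last term is strictly positive by \eqref{eq:pd}. This is the only use of the hypothesis on $k$.

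\paragraph{(i) Positivity.}
Take $\al=\be$ in \eqref{eq:tangent}. Then $\nu=\si_\be$ and $G_{\be,\be}=0$, so
\begin{equation}\label{eq:lower}
\Sd(\al',\be)\ \ge\ \tfrac12\|\si_{\al'}-\si_\be\|_k^2\ >\ 0\qquad\text{for }\al'\neq\be .
\end{equation}

\paragraph{(ii) Convexity.}
Let $\al=(1-t)\al_0+t\al_1$ with $\al_0\ne\al_1$ and $0<t<1$. Average \eqref{eq:tangent} for $\al'=\al_0$ and $\al'=\al_1$, with weights $1-t$ and $t$. The linear terms cancel, leaving $(1-t)\,\Sd(\al_0,\be)+t\,\Sd(\al_1,\be)>\Sd(\al,\be)$. Symmetry gives the same in the second variable.

\paragraph{(iii) Smoothness.}
The map $\Phi^{-1}$ is continuous, and $K$ turns weak$^*$ convergence of positive measures into uniform convergence. So $G$ is continuous with values in $(\Cc(\Xx),\|\cdot\|_\infty)$. By Proposition~\ref{prop:value} and \eqref{eq:sigma} we have $\Sd(\al,\be)=\dotp{\al}{G_{\al,\be}}+\dotp{\be}{G_{\be,\al}}$, so $\Sd$ is continuous too. Next, as in \citet[Proposition~7.17]{santambrogio} and \citet{feydy}, we bound each increment from both of its ends. By \eqref{eq:tangent} and symmetry,
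\begin{align*}
\dotp{\al'-\al}{G_{\al,\be}}&\ \le\ \Sd(\al',\be)-\Sd(\al,\be)\ \le\ \dotp{\al'-\al}{G_{\al',\be}},\\
\dotp{\be'-\be}{G_{\be,\al'}}&\ \le\ \Sd(\al',\be')-\Sd(\al',\be)\ \le\ \dotp{\be'-\be}{G_{\be',\al'}}.
\end{align*}
As $(\al',\be')\to(\al,\be)$, the function $G_{\al',\be}$ tends uniformly to $G_{\al,\be}$, while $G_{\be,\al'}$ and $G_{\be',\al'}$ tend uniformly to $G_{\be,\al}$. Adding the two lines gives the expansion.

\paragraph{(iv) Convergence in law.}
This step is the same as in \citet{feydy}. If $\al_n\rightharpoonup\al$, then $\Sd(\al_n,\al)\to\Sd(\al,\al)=0$ by continuity. Conversely, suppose that $\Sd(\al_n,\al)\to0$. Every cluster point $\al_\infty$ of $(\al_n)$ satisfies $\Sd(\al_\infty,\al)=0$, so it equals $\al$ by (i). Since $\Mm_1^+(\Xx)$ is compact, $\al_n\rightharpoonup\al$.

\medskip
Finally, the two Euclidean costs satisfy \eqref{eq:pd} on every closed ball of $\R^D$ (Appendix~\ref{app:euclid}), so the proof applies to them. \qed

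\section{Conclusion}

The Sinkhorn divergence is the sum of a transport cost and two self-transport terms. Written in terms of the factors of the optimal plan, each has an explicit affine minorant that touches it at a prescribed point. For the self-transport term, the gap is at least half a squared kernel norm. Theorem~\ref{thm:main} follows from the sum of these bounds and from compactness.

\appendix

\section{Standard results}\label{app:standard}

\paragraph{Gibbs' inequality.}
For probability measures $\pi$ and $\rho$, $\KL(\pi|\rho)\ge0$, with equality if and only if $\pi=\rho$. This too is a consequence of $\log t\le t-1$.

\paragraph{Weak$^*$ convergence.}
On a compact metric space, the positive measures of mass at most a given constant form a compact metrizable set, and finitely supported probability measures are dense in $\Mm_1^+(\Xx)$. If $\mu_n\rightharpoonup\mu$ and $\nu_n\rightharpoonup\nu$ in $\Mm^+(\Xx)$, then $\mu_n\otimes\nu_n\rightharpoonup\mu\otimes\nu$. Taking $\mu_n=\delta_{x_n}$ shows that $K\nu_n(x_n)\to K\nu(x)$ whenever $x_n\to x$. On a compact space, this means that $K\nu_n\to K\nu$ uniformly.

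\paragraph{Positive universal kernels satisfy \eqref{eq:pd}.}
If $\|\xi\|_k^2=0$, the Cauchy--Schwarz inequality gives $|K\xi(x)|\le\|\delta_x\|_k\|\xi\|_k=0$ for every $x$. So $\xi$ vanishes on the dense span of the functions $k(x,\cdot)$, and $\xi=0$.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:value}}\label{app:value}

Let $\mu'=\al'/K\nu$ and $\rho=k\cdot\mu'\otimes\nu$. The mass of $\rho$ is $\dotp{\mu'}{K\nu}=1$. Since $\nu=\be/K\mu$, the density of $\rho$ with respect to $\al'\otimes\be$ is $e^{-\Co(x,y)}/\big(K\nu(x)\,K\mu(y)\big)$, which has a bounded logarithm. For every coupling $\pi$ of $\al'$ and $\be$, we thus have, in $\R\cup\{+\infty\}$,
\[
\dotp{\pi}{\Co}+\KL(\pi|\al'\otimes\be)\ =\ \KL(\pi|\rho)-\dotp{\al'}{\log K\nu}-\dotp{\be}{\log K\mu}.
\]
Gibbs' inequality gives \eqref{eq:cross}. If $\al'=\al$, then $\rho=k\cdot\mu\otimes\nu$ is itself a coupling of $\al$ and $\be$, and it is the only $\pi$ with $\KL(\pi|\rho)=0$. \qed

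\subsection{Proof of Proposition~\ref{prop:homeo}}\label{app:homeo}

Since $(\mu,\nu)\mapsto k\cdot\mu\otimes\nu$ is continuous, $\Sigma$ is closed and $\Phi$ is continuous. On $\Sigma$ we have $\mu(\Xx)^2=\nu(\Xx)^2\le1/\min k$, so $\Sigma$ is compact. It is therefore enough to show that $\Phi$ is bijective.

\paragraph{Injectivity.}
By Proposition~\ref{prop:value}, the pair $\Phi(\mu,\nu)$ determines $k\cdot\mu\otimes\nu$, hence $\mu\otimes\nu$. This determines $\mu$ and $\nu$, because their masses are equal.

\paragraph{Surjectivity.}
The image of $\Phi$ is compact, so by density it suffices to reach the pairs of finite sums $\al=\sum_i\al_i\delta_{x_i}$ and $\be=\sum_j\be_j\delta_{y_j}$ with $\al_i,\be_j>0$. For these, \eqref{eq:ot} minimizes a continuous function over a compact polytope of matrices. Let $\pi=(\pi_{ij})$ be a minimizer. All its entries are positive. Otherwise, passing to $(1-t)\pi+t\,\al\otimes\be$ would change the objective by $c\,t\log t+O(t)$ with $c>0$, which is negative for small $t>0$. Lagrange multipliers for the linear marginal constraints then give numbers $a_i,b_j$ with
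\[
\Co(x_i,y_j)+\log\pi_{ij}=a_i+b_j .
\]
That is, $\pi=k\cdot\mu\otimes\nu$ with $\mu=\sum_ie^{a_i}\delta_{x_i}$ and $\nu=\sum_je^{b_j}\delta_{y_j}$. For the $s>0$ that equalizes the masses, $(s\mu,\nu/s)$ lies in $\Sigma$ and is mapped to $(\al,\be)$. \qed

\subsection{The Euclidean costs}\label{app:euclid}

The kernels $e^{-\|x-y\|^2/\eps}$ and $e^{-\|x-y\|/\eps}$ have the form $\int_{\R^D}e^{\mathrm i\,\omega\cdot(x-y)}w(\omega)\dd\omega$, where $w(\omega)$ is a positive multiple of $e^{-\eps\|\omega\|^2/4}$ and of $(1+\eps^2\|\omega\|^2)^{-(D+1)/2}$, respectively. Hence $\|\xi\|_k^2=\int|\hat\xi(\omega)|^2w(\omega)\dd\omega$. This is strictly positive for $\xi\ne0$, because the Fourier transform $\hat\xi$ is then continuous and not identically zero. So \eqref{eq:pd} holds when $\Xx$ is any closed ball containing the supports, and the value of $\Sd_\eps$ does not depend on the ball.

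\paragraph{Remark.}
Positivity, convexity and differentiability along segments involve finitely many measures at a time, so they hold for all measures with bounded support. For statements about sequences, ``bounded support'' has to mean a common bounded set, here as in the original theorem. Indeed, let $\al_n=(1-\frac1n)\delta_0+\frac1n\delta_{x_n}$ with $\Co(x_n,0)=n$. Then $\al_n\rightharpoonup\delta_0$ and $\OT_\eps(\al_n,\delta_0)=1$, while the diagonal coupling shows that $\OT_\eps(\al_n,\al_n)\to0$. Thus $\Sd_\eps(\al_n,\delta_0)\to1$.

\end{document}
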